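\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\MS{\mathrm{Mult}\text{-}\mathrm{MSSC}}
\def\dkt{\mathrm{d}_{\mathrm{KT}}}
\def\OPT{\mathrm{OPT}}
\def\Pos{\mathrm{Pos}}
\def\lab{\mathrm{lab}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}

\title{On the Competitive Ratio of Multistage Ranking:\\
A Tight $\Omega(\log^2 n)$ Lower Bound for Min-Sum Set Cover\\ and a Matching Algorithm for Submodular Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the randomized competitive ratio of Multistage Min-Sum Set Cover ($\MS$) and of its standard generalizations. An online algorithm keeps a permutation of $n$ elements. It pays for each swap of adjacent elements and, for each request, pays the length of the shortest prefix that covers it. The benchmark is the best sequence of permutations in hindsight.

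Our main result is that every randomized algorithm for $\MS$ has competitive ratio $\Omega(\log^2 n)$, even if all requests have size $O(\log n)$. The bound is unconditional and allows any additive constant. Its proof composes a locally decodable code with a biased long code. We also give a polynomial-time $O(\log^2 n)$-competitive algorithm for a much larger class of requests: monotone submodular functions with polynomially bounded integer values, which include Generalized Min-Sum Set Cover. When each request involves at most $r$ elements, the two results show that the competitive ratio of all these problems is $\Theta(\min\{r,\log n\}^2)$, for every $n$ and $r$.
\end{abstract}

\section{Introduction}

An instance of \emph{Multistage Min-Sum Set Cover} ($\MS$) consists of an initial permutation $\pi^0$ of an $n$-element universe $U$ and of requests $R_1,\ldots,R_T\subseteq U$. Request $R_t$ is served with a permutation $\pi^t$. The price is the Kendall tau distance $\dkt(\pi^{t-1},\pi^t)$, plus the earliest position that an element of $R_t$ occupies in $\pi^t$. In the online problem, $\pi^t$ is chosen before the later requests are known. We write $r$ for the largest size of a request.

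For $r=1$ this is List Update, where Move-to-Front has a constant competitive ratio \cite{ST85}. The general problem was introduced in \cite{FKKSV20}, with a deterministic lower bound of $\Omega(r)$ and an upper bound of $O(r^{3/2}\sqrt n)$. Fotakis, Kostopanagiotis, Nakos, Piliouras and Skoulakis \cite{FKNPS21} gave offline approximation ratios of $O(\log^2 n)$ and $O(r^2)$. They conjectured that the squares cannot be avoided in polynomial time, and asked what can be achieved online. The ratio $O(r^2)$ was later attained online, with randomization by Bienkowski and Mucha \cite{BM23} and deterministically by Basiak, Bienkowski and Tatarczuk \cite{BBT23}. The latter paper lists no nontrivial lower bound for randomized algorithms of unrestricted running time.

\paragraph{Motivation.}
The problem models a service that keeps re-ranking its items for a changing population of users. A request is the set of items that would satisfy one user. Such a set may be a whole category of items, so the dependence of the ratio on $n$ matters as much as its dependence on $r$. Moreover, one item is often not enough. A user may need several relevant items, as in Generalized Min-Sum Set Cover \cite{AGY09}, or items that jointly cover several topics, as in Submodular Ranking \cite{AG11}. We ask how much is lost by not knowing the future users, and whether these richer demands increase the loss.

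\paragraph{Contribution and Techniques.}
We prove that randomized algorithms for $\MS$ have competitive ratio $\Omega(\min\{r,\log n\}^2)$ (Theorem~\ref{t:lower}). We then give an $O(\min\{r,\log(nM)\}^2)$-competitive algorithm for submodular requests with values in $\{0,\ldots,M\}$ (Theorem~\ref{t:upper}). Hence the $\log^2 n$ of \cite{FKNPS21} is the correct order online, with no complexity assumption. Passing from sets to polynomially bounded submodular requests costs only a constant factor.

The lower bound comes from a random hitting set instance on $N$ elements that is presented in $D$ \emph{sessions}. One hidden set of $N/D$ elements serves all of them, but an online algorithm uses $\Omega(N)$ distinct elements in \emph{each} session. Using $Z$ distinct elements of a list costs $\Omega(Z^2)$, so interleaving many copies squares the gap. The $D$ sessions let the optimum amortize the cost of fetching the hidden sets.

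The difficulty is to keep both the universe and the number of requests at $2^{O(D)}$, while the requests have size $O(D)$. We encode the hidden set by a random polynomial and disclose its coefficients a few at a time. Local decodability turns each disclosure into new constraints on every part of the instance. A small-bias hash expresses these constraints over an alphabet of size $D^{1.8}$. Because the exponent is below $2$, the $1/D$-biased long code over this alphabet fits in size $2^{D}$, and it converts the constraints into requests of size $O(D)$.

The algorithm keeps a fractional prefix at every dyadic scale. For each element it stores the logarithm of the ratio between its values at consecutive scales, and evictions never push this quantity beyond a constant. This removes the logarithmic loss that is usual in fractional online covering. The only loss that remains is that of the threshold rounding of \cite{FKNPS21}.

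\paragraph{Other Related Work.}
Static Min-Sum Set Cover has approximation threshold $4$ \cite{FLT04}. Its generalized version has a constant approximation \cite{BGK10}, and Submodular Ranking has a logarithmic one \cite{AG11}.

The closest lower bounds concern Online Set Cover \cite{AAABN09}. Doron-Arad and Naor \cite{DN26} obtained an unconditional randomized bound by gradually revealing a hidden cover, and Levin \cite{Lev26} obtained a nearly tight one. Levin's theorem and the reduction of \cite{FKNPS21} give $\Omega(\log^2 n/\log\log n)$ for $\MS$ if no additive constant is allowed. That reduction charges for overtaking a block of dummy elements. This has to be paid only once, so it gives no bound on the competitive ratio in the usual sense.

Our construction follows the outer--inner scheme of hardness reductions for covering problems \cite{LY94,DS05,DGKR05}. In particular, the principle that a dense subfamily of the biased long code contains a few sets covering all but a few labels is from \cite{DGKR05}. Lemma~\ref{l:cover} is a counting version of it. Enumerating small binary trees, as we do in its proof, also appears in \cite{Lev26}.

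On the algorithmic side, dyadic scales were used for $\MS$ in \cite{BM23}, and multiplicative updates are standard for online covering and packing \cite{AAABN09,BBLS23}. We handle submodularity with the inequalities of Wolsey \cite{Wol82}. Finding violated ones by sampling is an idea of Gupta and Levin \cite{GL20}, and the continuous-time argument in Lemma~\ref{l:search} follows \cite{CCPV07}.

\section{Preliminaries and Basic Definitions}

We assume $n\ge2$ and $1\le r\le n$. Logarithms are binary, and $[k]=\{1,\ldots,k\}$. The position of $e$ in a permutation $\pi$ is $\Pos(e,\pi)$. The distance $\dkt(\pi,\pi')$ counts the pairs that $\pi$ and $\pi'$ order differently. It equals the least number of adjacent swaps that turn $\pi$ into $\pi'$.

\begin{definition}[Submodular Request]
A request is a monotone submodular function $f:2^U\to\{0,\ldots,M\}$ with $f(\emptyset)=0<f(U)$, given by a value oracle. A set $A$ \emph{covers} $f$ if $f(A)=f(U)$. We write $\pi(f)$ for the length of the shortest prefix of $\pi$ that covers $f$. The request is \emph{$r$-bounded} if at most $r$ elements have $f(\{e\})>0$.
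\end{definition}

\begin{example}
A request $R$ of $\MS$ is the function $\min\{1,|A\cap R|\}$. A request of Generalized Min-Sum Set Cover, which asks for $k$ elements of $R$, is $\min\{k,|A\cap R|\}$. A matroid rank function asks for a spanning prefix. In all three cases $M\le n$.
\end{example}

\begin{definition}[Multistage Submodular Ranking]
Given $\pi^0$ and requests $f_1,\ldots,f_T$, choose $\pi^1,\ldots,\pi^T$ to minimize the \textbf{moving cost} $\sum_t\dkt(\pi^{t-1},\pi^t)$ plus the \textbf{covering cost} $\sum_t\pi^t(f_t)$. The minimum is denoted by $\OPT$.
\end{definition}

An online algorithm chooses $\pi^t$ knowing $f_1,\ldots,f_t$. It is \emph{$\rho$-competitive} if on every fixed input its expected cost is at most $\rho\cdot\OPT+\xi$, where $\xi$ may depend on $n,r,M$ but not on the requests.

In \cite{FKKSV20,BM23,BBT23}, request $t$ is covered by $\pi^{t-1}$ instead of $\pi^t$. A solution under that convention becomes a solution under ours, at no extra cost, by delaying each move by one round. Conversely, a swap changes only one prefix, so $\pi^{t-1}(f_t)\le\pi^t(f_t)+\dkt(\pi^{t-1},\pi^t)$. The competitive ratios under the two conventions are thus within a factor of $2$, and our results hold for both.

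\section{Tight Competitive Bounds for Multistage Ranking}

We begin with the lower bound, which needs only requests of the simplest kind.

\begin{theorem}\label{t:lower}
For all $n$ and $r$, every randomized online algorithm for $r$-bounded $\MS$ has competitive ratio $\Omega(\min\{r,\log n\}^2)$.
\end{theorem}

We next describe the matching algorithm. Let
\[
L=\lceil\log n\rceil,\qquad \lambda=1+\min\{r,\lceil\log(nM)\rceil\}.
\]
Each element $e$ holds an integer number $z_e^l\ge0$ of \emph{tokens} at each level $l\in\{0,\ldots,L-1\}$. The tokens define the values
\[
x_e^i=\prod_{l=i}^{L-1}(1+2^{-l})^{-z_e^l},\qquad 0<x_e^0\le x_e^1\le\cdots\le x_e^L=1 .
\]
Roughly, $x_e^i$ is the probability that $e$ is placed in a prefix of length $O(\lambda2^i)$. We write $x^i(A)=\sum_{e\in A}x_e^i$. Element $e$ is \emph{full} at level $l$ if $z_e^l\ge2^{l+1}$, in which case $x_e^l\le x_e^{l+1}/4$.

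Let $b(e)$ be the least $b\ge0$ with $\Pos(e,\pi^0)\le\lambda2^b$. Initially $z_e^l=\lambda2^{l+1}$ for $l<b(e)$, and $z_e^l=0$ otherwise.

\begin{definition}[Violated Set]
If $A$ does not cover the current request $f$, let
\[
w_A(e)=\frac{f(A\cup\{e\})-f(A)}{f(U)-f(A)}\in[0,1].
\]
Such a set $A$ is \emph{violated at level $i$} if it contains every $e$ with $x_e^i=1$ and $\sum_e w_A(e)x_e^i<\lambda$.
\end{definition}

The procedure $\mathrm{Search}(i)$ makes $2n^2$ independent trials. A trial draws independent uniform $\gamma_e\in(0,1]$ and inspects the at most $n+1$ distinct sets
\[
A_\theta=\{e:\ x_e^i=1\ \text{ or }\ \gamma_e\le\theta x_e^i\},\qquad 0\le\theta\le1 .
\]
The procedure returns the first violated set that it meets, if there is one.

\begin{algorithm}[ht]
\caption{An Online Algorithm for Multistage Submodular Ranking}\label{alg}
\begin{algorithmic}[1]
\STATE Draw independent uniform thresholds $\alpha_e\in(4^{-\lambda},1]$, $e\in U$.
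\FOR{each request $f_t$}
\FOR{$i=L-1$ down to $0$}
\WHILE{$x^i(U)>200\lambda2^i$}
\STATE \emph{Demotion:} give one level-$i$ token to every element that is not full at level $i$.
\ENDWHILE
\FOR{at most $2^i$ iterations}
\STATE Run $\mathrm{Search}(i)$. If it returns no set, leave this loop. Otherwise let $A$ be the set.
\STATE \emph{Promotion:} put each $e$ in $Z$ independently with probability $w_A(e)$. If $x^i(Z)\le3\lambda$, each $e\in Z$ gives up one token, at the lowest level $l\ge i$ where it has one.
\ENDFOR
\ENDFOR
\STATE Obtain $\pi^t$ by sorting on the \emph{index} $\min\{i:\alpha_e\le x_e^i\}$, with ties ordered as in $\pi^0$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Promotions in Algorithm~\ref{alg} are well defined, because $w_A(e)>0$ implies $e\notin A$ and hence $x_e^i<1$. Initially the index of $e$ is $b(e)$, so the sorting rule applied to the initial tokens gives $\pi^0$. The tokens evolve independently of the thresholds $\alpha_e$.

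\begin{theorem}\label{t:upper}
On $r$-bounded submodular requests, Algorithm~\ref{alg} has expected cost at most $O(\min\{r,\log(nM)\}^2)\cdot\OPT$. It uses polynomially many arithmetic operations and oracle calls per request.
\end{theorem}

There is no additive term, so Theorem~\ref{t:upper} also extends the offline ratios of \cite{FKNPS21} to submodular requests. Together, the two theorems give the following.

\begin{corollary}
The randomized competitive ratio is $\Theta(\min\{r,\log n\}^2)$ for $\MS$, for Multistage Generalized Min-Sum Set Cover, and for Multistage Submodular Ranking with $M\le n^{O(1)}$.
\end{corollary}

Sections~\ref{s:lower} and~\ref{s:upper} prove the two theorems and can be read independently.

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

Fix the constants $c=2^{16}$, $\kappa=40c$ and $\nu=21c$. Let $q$ be a sufficiently large power of two, and let $D=q^{10\kappa}$. Asymptotic notation refers to $q\to\infty$, and all hidden constants are absolute. The theorem rests on the following hitting set instance.

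\begin{lemma}\label{l:gadget}
There are constants $\varepsilon>0$ and $C\in\mathbb N$ for which the following holds. There is a set $\Omega$ of $N\le4^D$ elements, together with a random set $S\subseteq\Omega$ and a random sequence of at most $2^{CD}$ requests in $\Omega$, divided into $D$ consecutive sessions, such that:
\begin{enumerate}
\item Always $|S|\le N/D$, and every request has size at most $CD$ and meets $S$.
\item Consider any deterministic online rule that picks an element from each request and is told where sessions end. In each session, with probability at least $1/2$, the rule picks at least $\varepsilon N$ distinct elements.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take the largest admissible $D$ with $CD\le r$ and $(C+2)D\le\log n$. Admissible values form a geometric progression, so $D=\Omega(\min\{r,\log n\})$. If there is none, then $\min\{r,\log n\}=O(1)$ and there is nothing to prove.

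Place $m=\lfloor n/N\rfloor\ge2^{CD}$ disjoint copies of $\Omega$ in $U$, and note that $n\le2mN$. An \emph{epoch} draws an independent instance of Lemma~\ref{l:gadget} on each copy and consists of $D$ \emph{passes}. Pass $i$ presents session $i$ of every copy, one copy after another. The input is a sequence of independent epochs.

\emph{The offline cost.} At the start of an epoch, move the $m$ hidden sets to the front, at cost at most $(mN/D)\cdot n\le2m^2N^2/D$. Before each of the $mD$ sessions, move its hidden set to the very front, at cost at most $(N/D)(mN/D)$. Each of the at most $m2^{CD}\le m^2$ requests then costs at most $N/D$. The total is at most $4m^2N^2/D$ per epoch.

\emph{The online cost.} Say that the algorithm \emph{uses} the earliest element of $R_t$ in $\pi^t$. Suppose that it uses $Z$ distinct elements in a pass, and consider two of them. If their order changes during the pass, the pair contributes a unit of moving cost. Otherwise one precedes the other throughout, and the pair contributes a unit of covering cost when the other is first used. Each used element also contributes a unit for its own position. So the pass costs at least $\binom Z2+Z\ge Z^2/2$.

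Once we fix the algorithm's coins and all instances but one, the elements used on the remaining instance are chosen by a deterministic online rule. Hence $\E Z\ge\varepsilon mN/2$. By convexity, an epoch has expected cost at least $D(\varepsilon mN)^2/8$. As the number of epochs grows, any additive constant becomes negligible, and the competitive ratio is at least $\varepsilon^2D^2/32$.
\end{proof}

Lemma~\ref{l:gadget} is proved in two steps. The first constructs a random labeling, along with tests that defeat every assignment of short lists of labels.

\begin{lemma}\label{l:label}
There are a set $V$ of at most $2^D$ vertices, an alphabet $\Gamma$ of size $D^{1.8}$, and a random labeling $\lab:V\to\Gamma$ drawn jointly with mutually independent \emph{secrets} $G^1,\ldots,G^{8D^5}$, with the following properties.

For each $k\in[8D^5]$ there is a distribution over \emph{tests}, independent of the labeling and the secrets. A test names $\nu$ vertices $v_1,\ldots,v_\nu$, not necessarily distinct, each uniformly distributed in $V$. The test and $G^k$ determine a distribution over tuples $(W_1,\ldots,W_\nu)$ of subsets of $\Gamma$ such that:
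\begin{enumerate}
\item Always $\lab(v_i)\in W_i$ for some $i$.
\item Fix any lists $X_v\subseteq\Gamma$, $v\in V$, of size at most $256D$. With probability $1-o(1)$ over the test and $G^k$,
\[
\Pr_W[\,W_i\cap X_{v_i}=\emptyset\text{ for all }i\,]\ge2^{-O(D)} .
\]
\end{enumerate}
\end{lemma}

The second step replaces a set of labels by $O(D)$ points of a long code. Let $p=1/D$, and let $\mu$ be the law of a set $E\subseteq\Gamma$ that contains each label independently with probability $p$. Put
\[
\chi_x(E)=\frac{\mathbf 1[x\in E]-p}{\sqrt{p(1-p)}} .
\]
The products $\chi_Y=\prod_{x\in Y}\chi_x$, $Y\subseteq\Gamma$, form an orthonormal basis under $\mu$. For $F:2^\Gamma\to[0,1]$, let $\widehat F(Y)=\E_\mu[F\chi_Y]$ and
\[
X(F)=\Big\{x\in\Gamma:\ |\widehat F(\{x\})|>\frac1{16\sqrt D}\Big\}.
\]
By Parseval's identity, $|X(F)|\le256D$.

\begin{lemma}\label{l:cover}
For every $W\subseteq\Gamma$ there is a distribution $\mathrm{Cover}(W)$ over sequences $(E_1,E_2,\ldots)$ of $O(D)$ subsets of $\Gamma$ whose union contains $W$, with the following property. If $F,F':2^\Gamma\to[0,1]$ satisfy $\E_\mu F\le1/4$, $\E_\mu F'\le D^{-4}$ and $W\cap X(F)=\emptyset$, then
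\[
\E\prod_j\big(1-F(E_j)-F'(E_j)\big)_+\ \ge\ 2^{-O(D)} .
\]
\end{lemma}

Note that $\mathrm{Cover}(W)$ does not depend on $F$ or $F'$. This is what keeps the adversary oblivious.

\begin{proof}[Proof of Lemma~\ref{l:gadget}]
For each $v\in V$ and $E\subseteq\Gamma$, put $\lfloor2^D\mu(E)\rfloor$ \emph{copies} of $(v,E)$ in $\Omega$. Add dummy elements to reach $N=2^D|V|\le4^D$. There are $2^{o(D)}$ sets $E$ of size at most $D^{0.9}$, and the larger sets have total measure at most $D^{-0.1}$ by Markov's inequality. So every vertex has $(1-o(1))2^D$ copies in total. Let $S$ consist of the copies of all $(v,E)$ with $\lab(v)\in E$. Then $|S|\le pN=N/D$.

The sequence has $8D^5$ \emph{stages}, and a session is a block of $8D^4$ stages. Stage $k$ repeats the following \emph{draw} $\Lambda$ times with fresh coins, where $\Lambda$ is fixed below.
\begin{quote}
Sample a test for $k$, and then $(W_1,\ldots,W_\nu)$. Independently for each $i$, sample $(E_{i1},E_{i2},\ldots)$ from $\mathrm{Cover}(W_i)$. Choose an independent uniform copy of each $(v_i,E_{ij})$, and request the set of chosen copies. If some pair has no copy, make no request.
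\end{quote}
A request has size $O(D)$. It meets $S$, because $\lab(v_i)\in W_i\subseteq\bigcup_jE_{ij}$ for some $i$.

Let $\varepsilon=1/(24\nu)$. We show that there is an integer constant $C'$ such that the following holds for every stage $k$ and every fixed $A\subseteq\Omega$ with $|A|\le\varepsilon N$.
\begin{quote}
$(*)$ With probability at least $1/2$ over $G^k$, for every $A'\subseteq\Omega$ with $|A'|\le\varepsilon N/D^4$, a draw produces a request disjoint from $A\cup A'$ with probability at least $2^{-C'D}$.
\end{quote}
Define the $[0,1]$-valued functions
\[
F_v(E)=1-\frac{\#\{\text{copies of }(v,E)\text{ outside }A\}}{2^D\mu(E)},\qquad
F'_v(E)=\frac{\#\{\text{copies of }(v,E)\text{ in }A'\}}{2^D\mu(E)} .
\]
A uniform copy of $(v,E)$ exists and avoids $A\cup A'$ with probability at least $(1-F_v(E)-F_v'(E))_+$.

Apply Lemma~\ref{l:label} to the lists $X(F_v)$, which do not depend on $A'$. With probability at least $1/2$ over $G^k$, a random test satisfies the inequality in its second item with probability at least $1/2$. Fix such a $G^k$ and any $A'$.

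Call a vertex \emph{crowded} if it has more than $2^D/5$ copies in $A$ or more than $2^D/D^4$ copies in $A'$. At most a $6\varepsilon$ fraction of the vertices are crowded, so a test names one with probability at most $6\varepsilon\nu=1/4$. Every other vertex has $\E_\mu F_v\le1/5+o(1)\le1/4$ and $\E_\mu F'_v\le D^{-4}$. Thus, with probability at least $\frac14\cdot2^{-O(D)}$, the hypotheses of Lemma~\ref{l:cover} hold for all $\nu$ triples $(W_i,F_{v_i},F'_{v_i})$. Multiplying its $\nu$ conclusions proves $(*)$.

Set $\Lambda=2N2^{C'D}$, so that there are $2^{O(D)}$ requests in all. Fix a rule and a session. For a stage $k$ of this session, condition on all earlier secrets and draws. This does not change the law of $G^k$. It determines the set $A$ of elements picked so far in the session. Suppose that $|A|\le\varepsilon N$ and that $G^k$ is as in $(*)$. Let $A'$ be the growing set of elements outside $A$ picked during the stage.

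While $|A'|\le\varepsilon N/D^4$, each draw enlarges $A'$ with conditional probability at least $2^{-C'D}$. The expected number of draws made in this state is therefore at most $N2^{C'D}=\Lambda/2$. By Markov's inequality, the stage ends with $|A'|>\varepsilon N/D^4$ with probability at least $1/2$.

Consequently, a stage that starts with $|A|\le\varepsilon N$ adds more than $\varepsilon N/D^4$ elements with conditional probability at least $1/4$. This can happen at most $D^4$ times in a session. So the expected number of stages that start with $|A|\le\varepsilon N$ is at most $4D^4$, and the probability that all $8D^4$ do is at most $1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:label}}

Let $\F$ be the field of order $q$, which has characteristic two. Let $\Gamma=\F^{18\kappa}$ and $s=\sqrt D$. Thus $|\Gamma|=D^{1.8}$ and $|\F^\kappa|=D^{0.1}$.

The characters of $\Gamma$ are $x\mapsto(-1)^{\mathrm{Tr}\langle\xi,x\rangle}$ for $\xi\in\Gamma$, where $\mathrm{Tr}:\F\to\F_2$ is the trace. Fix a small-bias sequence \cite{NN93} $\delta_1,\ldots,\delta_s\in\Gamma$, in the sense that
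\[
\mathrm{bias}(\xi):=\frac1s\sum_{j=1}^s(-1)^{\mathrm{Tr}\langle\xi,\delta_j\rangle}
\quad\text{satisfies}\quad|\mathrm{bias}(\xi)|\le D^{-0.2}\ \text{ for all }\xi\ne0 .
\]
One exists, since by Hoeffding's inequality a random sequence fails with probability at most $2D^{1.8}\exp(-D^{0.1}/2)<1$.

For $J=(j_1,\ldots,j_\kappa)\in[s]^\kappa$, define $\delta_J:\F^\kappa\to\Gamma$ by $\delta_J(y)=\sum_ay_a\delta_{j_a}$, and let $\Delta_J$ be its image. We first show that the cosets of a random $\Delta_J$ split any short list into very small parts.

\begin{claim}\label{c:spread}
Let $X\subseteq\Gamma$ with $|X|\le256D$, and let $J$ be uniform. With probability $1-o(1)$, uniformly in $X$, the following hold, where $w$ ranges over the cosets of $\Delta_J$:
\[
\text{(a) $\delta_J$ is injective;}\qquad
\text{(b) }\sum_w|X\cap w|^2\le257D;\qquad
\text{(c) }\max_w|X\cap w|\le q(\kappa q)^{19}.
\]
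\end{claim}

\begin{proof}
The character $\xi$ has expectation $\prod_a\mathrm{bias}(y_a\xi)$ at $\delta_J(y)$. For $y\ne0$ and $\xi\ne0$, this is at most $D^{-0.2}$ in absolute value. By Parseval's identity, for all $y\neq0$ and $Y\subseteq\Gamma$,
\[
\sum_{x\in Y}\Pr[x+\delta_J(y)\in Y]\le\frac{|Y|^2}{|\Gamma|}+D^{-0.2}|Y| .
\]
Sum this over the fewer than $D^{0.1}$ nonzero vectors $y$. With $Y=\{0\}$, we see that (a) fails with probability $O(D^{-0.1})$. With $Y=X$, the expected number of ordered pairs of distinct points of $X$ in a common coset is $O(D^{0.9})$. This number is at most $D$ with probability $1-o(1)$, which gives (b).

For (c), the \emph{weight} of a vector in $\F^\kappa$ is its number of nonzero entries. Call a pair $(y,y')$ \emph{far} if $\theta y+\theta'y'$ has weight at least $20$ for all $(\theta,\theta')\in\F^2\setminus\{(0,0)\}$. The character $(\xi,\xi')$ of $\Gamma^2$ has expectation $\prod_a\mathrm{bias}(y_a\xi+y'_a\xi')$ at $(\delta_J(y),\delta_J(y'))$. Suppose that the pair is far and $(\xi,\xi')\neq(0,0)$. Looking at one coordinate in which $\xi$ or $\xi'$ is nonzero shows that at least $20$ of the arguments are nonzero. So the product is at most $D^{-4}$ in absolute value. By Fourier inversion, $(\delta_J(y),\delta_J(y'))$ takes any given value with probability at most $|\Gamma|^{-2}+D^{-4}\le2D^{-3.6}$.

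Take a union bound over far pairs and over triples of points of $X$. The probability that $x$, $x+\delta_J(y)$ and $x+\delta_J(y')$ all lie in $X$, for some $x$ and some far pair, is $O(D^{0.2}\cdot D^3\cdot D^{-3.6})=o(1)$.

Suppose that this does not happen, and fix $x\in X$. Then $Y_x=\{y:x+\delta_J(y)\in X\}$ contains no far pair. If some $y\in Y_x$ has weight at least $20$, every member of $Y_x$ is a multiple of $y$ plus a vector of weight at most $19$. Otherwise all members have weight at most $19$. There are at most $(\kappa q)^{19}$ vectors of weight at most $19$. In both cases $|Y_x|\le q(\kappa q)^{19}$, which proves (c).
\end{proof}

\paragraph{The labeling.}
Let $h=\lceil D^{1/3}\rceil$. For each $16$-element set $I\subseteq[h]$, draw an independent uniform $G_I\in\F$, and let
\[
g(z)=\sum_IG_I\prod_{i\in I}z_i,\qquad z\in\F_2^h .
\]
For $u\in\F_2^{16}$, let $u^I\in\F_2^h$ equal $u$ on $I$ and zero elsewhere. We use the Reed--Muller decoding identity \cite{Ree54}
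\begin{equation}\label{e:decode}
\sum_{u\in\F_2^{16}}g(z+u^I)=G_I\qquad\text{for all }z .
\end{equation}
Indeed, the monomial of $I$ sums to $1$. Every other monomial omits a variable of $I$, so its terms cancel in pairs.

A vertex is an array $v=(v_{a,j})_{a\in[\kappa],\,j\in[s]}$ of points of $\F_2^h$. There are $2^{\kappa sh}=2^{O(D^{5/6})}\le2^D$ vertices. Define
\[
\lab(v)=\sum_{a,j}g(v_{a,j})\,\delta_j .
\]
Since $\binom h{16}=\Theta(D^{16/3})$, we can fix distinct sets $I(k,\beta,a)$ for $k\in[8D^5]$, $\beta\in[21]$ and $a\in[\kappa]$. The secret $G^k$ consists of the $21$ vectors $G^{k,\beta}=(G_{I(k,\beta,a)})_{a\in[\kappa]}\in\F^\kappa$. All these vectors are independent and uniform.

\paragraph{The tests.}
A test for $k$ is a uniform pair $(v,J)\in V\times[s]^\kappa$. It names the $\nu$ vertices $v^{\beta,u}$, for $\beta\in[21]$ and $u\in\F_2^{16}$. Here $v^{\beta,u}$ is obtained from $v$ by adding $u^{I(k,\beta,a)}$ to $v_{a,j_a}$ for every $a$. Each $v^{\beta,u}$ is uniform and independent of $J$, and $v^{\beta,0}=v$.

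The labels of all these vertices lie in one coset of $\Delta_J$. Moreover,
\begin{equation}\label{e:sum}
\sum_u\lab(v^{\beta,u})=\sigma_\beta,\qquad\text{where }\sigma_\beta:=\delta_J(G^{k,\beta}).
\end{equation}
This follows from \eqref{e:decode} at the modified entries. The term of any other entry occurs an even number of times and cancels.

We build the sets $W_{\beta,u}$ independently on each coset $w$ of $\Delta_J$, as follows.
\begin{enumerate}
\item Choose $\beta\in[21]$ uniformly, and an integer $\ell\ge1$ with probability $2^{-\ell}$.
\item Choose a uniform $\F_2$-linear map $\varphi:\Gamma\to\F_2^d$, where $d=\lceil\log(2\ell^c)\rceil$.
\item For each $u$, choose $B_u$ independently and uniformly among the subsets of $\F_2^d$ of size at most $\ell$. If $\varphi(\sigma_\beta)$ lies in the sumset $\sum_uB_u$, replace every $B_u$ by $\emptyset$.
\item Set $W_{\beta,u}\cap w=\{x\in w:\varphi(x)\notin B_u\}$, and $W_{\beta',u}\cap w=\emptyset$ for $\beta'\ne\beta$.
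\end{enumerate}
This distribution depends only on $J$ and $G^k$.

\paragraph{The first item.}
Consider the choices made on the coset that contains the labels. Step~3 guarantees $\varphi(\sigma_\beta)\notin\sum_uB_u$. By \eqref{e:sum}, some $u$ has $\varphi(\lab(v^{\beta,u}))\notin B_u$. For this $u$ we have $\lab(v^{\beta,u})\in W_{\beta,u}$.

\paragraph{The second item.}
Write $X_{\beta,u}$ for the list of $v^{\beta,u}$. Each of these vertices is independent of $J$. So with probability $1-o(1)$ over the test, Claim~\ref{c:spread} holds for all $\nu$ lists. Fix such a test. The $\sigma_\beta$ are then independent and uniform in $\Delta_J$, which has $q^\kappa$ elements.

Say that $\beta$ \emph{rejects} a coset $w$ if $\sigma_\beta\notin\sum_u(X_{\beta,u}\cap w)$. By (c), this sumset has $O(q^{20c})=O(q^{\kappa/2})$ elements. So $\beta$ fails to reject $w$ with probability $O(q^{-\kappa/2})=O(D^{-1/20})$. If $w$ misses $X_v$, the sumset is empty and $w$ is always rejected. At most $256D$ cosets meet $X_v$. Hence, except with probability $O(D\cdot D^{-21/20})=o(1)$ over $G^k$, every coset is rejected by some $\beta$. Fix such a $G^k$.

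Let $\ell_w=\max_{\beta,u}|X_{\beta,u}\cap w|$. If $\ell_w=0$, the sets $W_{\beta,u}$ trivially avoid the lists inside $w$. Otherwise, they do so whenever the following three events occur.
\begin{itemize}
\item Step~1 chooses a rejecting $\beta$ and $\ell=\ell_w$. This has probability at least $2^{-\ell_w}/21$.
\item The map $\varphi$ separates $\sigma_\beta$ from each of the at most $\ell^c$ points of $\sum_u(X_{\beta,u}\cap w)$. This has conditional probability at least $1-\ell^c2^{-d}\ge1/2$.
\item Step~3 chooses $B_u=\varphi(X_{\beta,u}\cap w)$ for all $u$. This has conditional probability at least $(2^d+1)^{-c\ell}$, and these sets are not replaced by $\emptyset$.
\end{itemize}
The product of the three bounds is $2^{-O(\ell_w^2)}$. By (b), $\sum_w\ell_w^2\le257\nu D$. The cosets are treated independently, so the lists are avoided on all of them with probability $2^{-O(D)}$. \qed

\subsection{Proof of Lemma~\ref{l:cover}}

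Give each $x\in W$ an independent uniform point $\omega_x\in[0,1)$. For $0\le i\le2\log D$, an \emph{interval of depth $i$} is a dyadic subinterval of $[0,1)$ of length $p_i=p2^{-i}$. Its \emph{piece} $Q$ is the set of $x\in W$ whose point lies in it.

A \emph{completion} of this piece is a random set $E\supseteq Q$. Independently, it contains each $x\in W\setminus Q$ with probability $(p-p_i)/(1-p_i)$, and each $x\notin W$ with probability $p$. For a fixed interval, the unconditional law of $E$ is $\mu$.

To sample $\mathrm{Cover}(W)$, draw $\omega$. Independently, choose uniformly a partition of $[0,1)$ into at most $KD$ intervals of the above depths, where $K$ is a constant fixed below. Output an independent completion of the piece of each part. The union contains $W$. A partition is determined by the preorder encoding of a forest of $D$ binary trees with at most $2KD$ nodes in total, so there are at most $4^{KD}$ partitions.

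Now fix $F$ and $F'$. Call an interval \emph{heavy} if $\E[F(E)\mid Q]>1/2$, and \emph{spoiled} if $\E[F'(E)\mid Q]>1/4$. These events depend only on $\omega$.

\begin{claim}\label{c:heavy}
For an absolute constant $K_0$, an interval of depth $i$ is heavy with probability at most $K_04^{-i}$.
\end{claim}

\begin{proof}
Let $\psi_x=\E[\chi_x(E)\mid Q]$. These variables are independent, have mean zero, and satisfy $|\psi_x|\le\sqrt D$. For $x\notin W$ we have $\psi_x=0$. For $x\in W$,
\[
\psi_x=\frac{1-p}{1-p_i}\cdot\frac{\mathbf 1[x\in Q]-p_i}{\sqrt{p(1-p)}},\qquad
\E\psi_x^2=\frac{p_i(1-p)}{p(1-p_i)}\le2^{-i}.
\]
The coordinates of $E$ are independent given $Q$, so
\[
\E[F(E)\mid Q]=\E_\mu F+\sum_{x\in W}\widehat F(\{x\})\psi_x+\sum_{|Y|\ge2}\widehat F(Y)\prod_{x\in Y}\psi_x .
\]
The first term is at most $1/4$. By orthogonality and Parseval's identity, the last term has second moment at most $4^{-i}$. It therefore exceeds $1/8$ with probability at most $64\cdot4^{-i}$.

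The middle term has variance at most $2^{-i}$. Since $W\cap X(F)=\emptyset$, its summands are at most $1/16$ in absolute value. Bennett's inequality \cite[Theorem~2.9]{BLM13} implies that a sum of independent mean-zero variables, each at most $b$ and with total variance at most $\sigma^2$, exceeds $a>0$ with probability at most $(\mathrm e\sigma^2/(ab))^{a/b}$. Taking $a=1/8$ and $b=1/16$ gives the bound $(128\mathrm e)^24^{-i}$, and the claim follows.
\end{proof}

There are $D2^i$ intervals of depth $i$. By Claim~\ref{c:heavy}, the expected number of heavy intervals is at most $2K_0D$ in total, and at most $K_0/D$ at the last depth. Each of the fewer than $2D^3$ intervals is spoiled with probability at most $4D^{-4}$, by Markov's inequality. So with probability at least $1/2$ over $\omega$, there are at most $8K_0D$ heavy intervals, none of them has the last depth, and no interval is spoiled.

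For such an $\omega$, start from the $D$ intervals of depth $0$ and repeatedly bisect the heavy ones. This gives a partition into at most $KD$ intervals, where $K=\lceil1+8K_0\rceil$, none of which is heavy or spoiled. This partition is chosen with probability at least $4^{-KD}$. When it is, the factors $(1-F(E_j)-F'(E_j))_+$ are conditionally independent, each with mean at least $1/4$. The expectation in the lemma is thus at least $\frac12\cdot16^{-KD}$. \qed

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

Let $\tau_t$ be the number of promotions in round $t$, including those that remove no token, and let $\tau=\sum_t\tau_t$. We bound the cost of the algorithm in terms of $\tau$, and $\tau$ in terms of $\OPT$. Changes of the fractional state are measured in the norm
\[
\|x\|=\sum_{i<L}2^i\sum_{e}|x_e^i| .
\]

\begin{lemma}\label{l:mass}
The following hold for every outcome of the coins.
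\begin{enumerate}
\item Initially and at the end of each round, $x^i(U)\le206\lambda2^i$ for all $i$.
\item If $N_i$ is the total number of demotions at level $i$, then $\sum_i2^iN_i\le\tau/8$.
\item The total movement of $x$ in the norm $\|\cdot\|$ is at most $18\lambda\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $x^i(U)\le\lambda2^i+\sum_{b>i}\lambda2^{b-1}4^{i-b}\le2\lambda2^i$. Also $x^L(U)=n\le2^L$ at all times.

Suppose that a promotion at level $i$ removes a level-$l$ token of $e$. Just before this, $x_e^l=x_e^i$. For each $j\le l$ the value $x_e^j$ grows by $2^{-l}x_e^j\le2^{-l}x_e^i$, and the higher values do not change. Since $x^i(Z)\le3\lambda$, a promotion raises each $x^j(U)$ by at most $3\lambda2^{-j}$ and moves $x$ by at most $6\lambda$.

After the demotion loop of level $j$, the round contains fewer than $2^{j+1}$ further promotions. So $x^j(U)\le200\lambda2^j+6\lambda$ for the rest of the round. This proves the first item.

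Just before a demotion at level $i$, the elements that are full at that level have $x^i$-mass at most $x^{i+1}(U)/4\le100\lambda2^i+2\lambda$. The other elements therefore have mass at least $96\lambda2^i$. They lose a fraction $1/(2^i+1)\ge2^{-i-1}$ of it, so $x^i(U)$ drops by at least $48\lambda$. This also shows that the loop ends within $2^{i+1}$ demotions, since by then every element would be full.

Let $\mathrm{In}_i$ be the total increase of $x^i(U)$ over the run, and let $\mathrm{Out}_i$ be its total decrease in demotions at level $i$. Right after such a demotion, $x^i(U)>100\lambda2^i$, which exceeds its initial value. Applying this to the last such demotion gives $\mathrm{Out}_i\le\mathrm{In}_i$. Hence
\[
48\lambda\sum_i2^iN_i\le\sum_i2^i\,\mathrm{Out}_i\le\sum_i2^i\,\mathrm{In}_i\le6\lambda\tau ,
\]
which is the second item.

Finally, a demotion at level $i$ changes only the levels $j\le i$, and it lowers $x_e^j$ by no more than it lowers $x_e^i$. All demotions together thus move $x$ by at most $2\sum_i2^i\,\mathrm{Out}_i\le12\lambda\tau$. Adding the promotions gives the third item.
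\end{proof}

The main step is that $\E\tau$ is within a constant factor of the optimum, whatever the value of $\lambda$.

\begin{lemma}\label{l:potential}
$\E\tau\le40\cdot\OPT$.
\end{lemma}

\begin{proof}
Fix an optimal solution $(\pi^t_{\mathrm{Opt}})$, with moving cost $\mathrm{Mov}$ and covering cost $\mathrm{Cov}$. Realize its moves by $\mathrm{Mov}$ adjacent swaps. Each swap advances one element by one position.

For each level $l$ we maintain a set $S_l$, which initially consists of the elements in positions at most $2^{l+1}$ of $\pi^0$. At the start of round $t$, insert the elements in positions at most $2^l$ of $\pi^t_{\mathrm{Opt}}$, and delete those in positions above $2^{l+1}$. Thus $|S_l|\le2^{l+1}$. Since its previous deletion, or since the start, a newly inserted element has advanced from every position in $(2^l,2^{l+1}]$. These ranges are disjoint for different $l$, so
\begin{equation}\label{e:insert}
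\sum_l2^l\cdot(\text{number of insertions into }S_l)\le\mathrm{Mov}.
\end{equation}
Let $H$ be the set of elements $e$ with $\Pos(e,\pi^t_{\mathrm{Opt}})\le\Pos(e,\pi^0)/2$ for some $t$. Then $\sum_{e\in H}\Pos(e,\pi^0)\le2\,\mathrm{Mov}$. Define the nonnegative potential
\[
\Phi=\sum_l\sum_{e\in S_l}\min\{z_e^l,2^{l+1}\}+\sum_l\sum_{e\in H}(z_e^l-2^{l+1})_+ .
\]

\emph{Increases of $\Phi$.} Since $\lambda\ge2$, the first sum is initially zero. Each $e$ starts with at most $4\Pos(e,\pi^0)$ tokens, so initially $\Phi\le8\,\mathrm{Mov}$. By \eqref{e:insert}, insertions add at most $2\,\mathrm{Mov}$. A demotion at level $i$ leaves the second sum unchanged and adds at most $|S_i|\le2^{i+1}$ to the first. By Lemma~\ref{l:mass}, demotions add at most $\tau/4$ in total. Deletions and promotions never increase $\Phi$.

\emph{Decreases of $\Phi$.} Call a promotion at level $i$ in round $t$ \emph{useful} if $2^i\ge\pi^t_{\mathrm{Opt}}(f_t)$. Level $i$ has at most $2^i$ promotions per round, so at most $2\,\mathrm{Cov}$ promotions are not useful.

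Condition on the history up to the choice of $Z$ in a useful promotion. Let $P$ be the first $2^i$ elements of $\pi^t_{\mathrm{Opt}}$. Since $P$ covers $f_t$, submodularity gives $\sum_{e\in P}w_A(e)\ge1$. Given $e\in Z$, the rest of $Z$ has expected $x^i$-mass below $\lambda$. By Markov's inequality, $x^i(Z)\le2\lambda+1\le3\lambda$ with probability at least $1/2$. So the expected number of elements of $P$ that give up a token is at least $1/2$.

Suppose that $e\in P$ gives up a token at level $l\ge i$. Then $e\in S_l$. If $z_e^l\le2^{l+1}$, the first sum drops by one. Otherwise $l<b(e)$, because demotions never raise a count above $2^{l+1}$. In that case $\Pos(e,\pi^0)>\lambda2^l\ge2\Pos(e,\pi^t_{\mathrm{Opt}})$, so $e\in H$ and the second sum drops by one.

Each useful promotion therefore lowers $\Phi$ by at least $1/2$ in conditional expectation. We obtain
\[
\tfrac12(\E\tau-2\,\mathrm{Cov})\le10\,\mathrm{Mov}+\tfrac14\E\tau ,
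\]
that is, $\E\tau\le40\,\mathrm{Mov}+4\,\mathrm{Cov}$.
\end{proof}

We next show that a search which finds nothing is reliable. Call the vector $x^i$ \emph{safe} for $f$ if the set $\{e:\alpha_e\le x_e^i\}$ fails to cover $f$ with probability at most $4/n$ over $\alpha$.

\begin{lemma}\label{l:search}
If $x^i$ is not safe, then $\mathrm{Search}(i)$ returns a set with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
The set $A_0=\{e:x_e^i=1\}$ does not cover $f$, since otherwise $x^i$ would be safe. At most $r$ elements have $w_{A_0}(e)>0$. So if $\lambda=r+1$, then $A_0$ is violated and every trial finds it.

Otherwise $\lambda>\log(nM)$. Consider one trial. The vector $\alpha$ has the law of $\gamma$ conditioned on all $\gamma_e>4^{-\lambda}$, and this event has probability at least $1-n4^{-\lambda}\ge1/2$. Hence $A_1$ fails to cover $f$ with probability more than $2/n$.

Let $Y_\theta=f(U)-f(A_\theta)$ if no violated set has appeared up to and including time $\theta$, and let $Y_\theta=0$ otherwise. Suppose that $Y_\theta>0$. Each $e\notin A_\theta$ joins at rate $x_e^i/(1-\theta x_e^i)\ge x_e^i$, and its arrival lowers $Y$ by at least $w_{A_\theta}(e)Y_\theta$. Since $A_\theta$ is not violated, the total rate of decrease is at least $\lambda Y_\theta$. Thus $\frac{d}{d\theta}\E Y_\theta\le-\lambda\,\E Y_\theta$. As $Y_1$ is an integer,
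\[
\Pr[Y_1>0]\le\E Y_1\le M\mathrm e^{-\lambda}\le1/n .
\]
If $A_1$ does not cover $f$ and $Y_1=0$, the trial has met a violated set. So a trial succeeds with probability at least $1/n$, and all trials fail with probability at most $\mathrm e^{-2n}\le n^{-2}$.
\end{proof}

The last ingredient is a dyadic version of the rounding lemma of \cite{FKNPS21}.

\begin{lemma}\label{l:round}
Let $x,\tilde x$ be fixed states with $x^i(U)\le206\lambda2^i$ for all $i$. Let $\pi,\tilde\pi$ be the permutations obtained from them with the same thresholds $\alpha$. Then $\E\,\dkt(\pi,\tilde\pi)\le O(\lambda)\cdot\|x-\tilde x\|$.
\end{lemma}

\begin{proof}
Consider an inverted pair, and let $i$ be the largest of the four indices of its two elements in the two states. We claim that one of the elements has index $i$ in exactly one state. If not, one element has index $i$ in both states, and the other has index $i$ in both or an index below $i$ in both. Their order would then be the same in $\pi$ and $\tilde\pi$.

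Call this element $e$ and the other one $e'$. Then $i\ge1$, the threshold $\alpha_e$ lies between $x_e^{i-1}$ and $\tilde x_e^{i-1}$, and $\alpha_{e'}\le x_{e'}^i$. For fixed $i,e,e'$ these two events are independent, with probabilities at most $2|x_e^{i-1}-\tilde x_e^{i-1}|$ and $x_{e'}^i$. Therefore
\[
\E\,\dkt(\pi,\tilde\pi)\le\sum_{i=1}^L\sum_e2|x_e^{i-1}-\tilde x_e^{i-1}|\cdot x^i(U)\le824\lambda\,\|x-\tilde x\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The tokens are independent of $\alpha$, so we may condition on their evolution and apply Lemma~\ref{l:round} to consecutive rounds. By Lemmas~\ref{l:mass} and~\ref{l:potential}, the expected moving cost is $O(\lambda^2)\,\E\tau=O(\lambda^2)\,\OPT$.

For the covering cost of round $t$, let $j$ be the lowest level at which a search returned no set, or $j=L$ if there is no such level. If $j>0$, then level $j-1$ made all its $2^{j-1}$ promotions. Hence $2^j\le2\tau_t+1$.

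The round has fewer than $2^L\le2n$ searches. By Lemma~\ref{l:search}, except with probability $2/n$, every search that returned no set was run on a safe vector. After the last search at level $j$, the values $x^j_e$ can only grow during the round, because later demotions are at lower levels. The vector $x^L$ is always safe. So, except with probability $2/n$, the vector $x^j$ is safe at the end of the round.

Given the tokens, $\{e:\alpha_e\le x_e^j\}$ is a prefix of $\pi^t$ of expected length at most $206\lambda2^j$. If it does not cover $f_t$, the request costs at most $n$. Thus
\[
\E\,\pi^t(f_t)\le206\lambda\,(2\,\E\tau_t+1)+n\Big(\frac4n+\frac2n\Big).
\]
Since $T\le\OPT$, the expected covering cost is $O(\lambda)\,\OPT$.

Finally, a round has $O(n)$ demotions, searches and promotions. Each uses polynomially many operations and oracle calls. Since $z_e^l\le\lambda2^{l+1}$, the values $x_e^i$ are rationals of polynomial length.
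\end{proof}

\section{Concluding Remarks}

The randomized competitive ratio of Multistage Min-Sum Set Cover is $\Theta(\min\{r,\log n\}^2)$, and it is the same for all submodular requests with polynomially bounded integer values. The constants in the lower bound are very large. It would be interesting to find the leading constant, or a construction that is meaningful for moderate $n$. When $M$ is superpolynomial, our bounds leave a gap between $\log^2n$ and $\log^2(nM)$. Another question is whether a deterministic algorithm can be polylogarithmically competitive when the requests come from a known family of polynomial size, as is possible for Online Set Cover \cite{AAABN09}.

\end{document}
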